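\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of Propagation of Chaos for Vlasov Systems with Bounded Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jabin and Wang proved propagation of chaos in relative entropy for second order particle systems whose force is merely bounded. Their proof rests on an exponential moment estimate, obtained by a long counting argument. We prove this estimate in under a page, with a better constant. Once the positions are frozen, the error term is a sum of independent centered variables. Integrating the velocities first therefore reduces the problem to Hoeffding's bound for one empirical average. We then derive the theorem under its original assumptions, with zero, fixed or vanishing noise.
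\end{abstract}

\tableofcontents

\section{Introduction}
Let $N$ identical particles have positions $X_i\in\Omega$ and velocities $V_i\in\R^d$, where $\Omega$ is $\R^d$ or $\mathbb{T}^d$, and let them move according to
\begin{equation}\label{SDE}
\ud X_i=V_i\ud t,\qquad
\ud V_i=\frac1N\sum_{j\ne i}K(X_i-X_j)\ud t+\sqrt{2\eps_N}\ud W_i .
\end{equation}
The $W_i$ are independent Brownian motions and $\eps_N\to\eps\ge0$. This covers Newton's equations ($\eps_N=0$), noise which persists in the limit ($\eps>0$), and noise which vanishes in the limit ($\eps_N>0=\eps$). The only assumption on the force is $K\in L^\infty$. For large $N$ the particles should be nearly independent, each with a law $f$ solving the Vlasov equation
\begin{equation}\label{PDE}
\partial_tf+v\cdot\nabla_xf+K\star\rho\cdot\nabla_vf=\eps\Delta_vf,
\qquad \rho=\int_{\R^d}f\ud v .
\end{equation}
This was proved by Jabin and Wang \cite{JW16}. The purpose of this article is to give a simpler proof of their theorem.

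\medskip
\noindent{\bf Notations}: We write $z=(x,v)\in D=\Omega\times\R^d$, and $X$, $V$, $Z$ for the $N$-tuples of the $x_i$, $v_i$, $z_i$. We fix $\kappa>0$ and a Borel version of $K$ with $|K|\le\kappa$ and $K(0)=0$. The true and the mean field forces $B,\bar B\in\R^{dN}$ have components
\[
B_i=\frac1N\sum_{j=1}^NK(x_i-x_j),\qquad \bar B_i=K\star\rho(x_i).
\]
The quantity $\nabla_v\log f$ means $\nabla_vf/f$ where $f>0$, and $0$ elsewhere. Since $\nabla_vf=0$ a.e.\ on $\{f=0\}$, we have $f\,\nabla_v\log f=\nabla_vf$. On the torus, $|z|$ stands for $|v|$. Constants $C$ do not depend on $N$.

\subsection{Solutions of the particle system: The Liouville equation}
As in \cite{JW16}, the system \eqref{SDE} is understood through the equation for its law,
\begin{equation}\label{Liouville}
\partial_tf_N+V\cdot\nabla_Xf_N+B\cdot\nabla_Vf_N=\eps_N\Delta_Vf_N .
\end{equation}
Let $f_N^0$ be a probability density on $D^N$ with finite entropy and finite second moment. An \emph{entropy solution} is a distributional solution of \eqref{Liouville} starting from $f_N^0$, made of probability densities with second moments bounded on $[0,T]$, and such that for a.e.\ $t$
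\begin{equation}\label{dissipation}
\int f_N(t)\log f_N(t)+\eps_N\int_0^t\!\!\int\frac{|\nabla_Vf_N|^2}{f_N}\le\int f_N^0\log f_N^0 .
\end{equation}
These are the solutions considered in \cite{JW16}, and they need not be unique. The particles being identical, $f_N$ is taken symmetric in $z_1,\dots,z_N$. This matters only for the statement on marginals.

By \eqref{dissipation} and the moment bound, $f_N\log f_N\in L^\infty(0,T;L^1)$, and $\nabla_Vf_N\in L^1$ if $\eps_N>0$. After truncation and mollification of the test function, the equation therefore gives
\begin{equation}\label{weak}
\Big[\int f_N\Psi\Big]_0^t=\int_0^t\!\!\int \Big(f_N\,(\partial_t+V\cdot\nabla_X+B\cdot\nabla_V)\Psi-\eps_N\nabla_Vf_N\cdot\nabla_V\Psi\Big)
\end{equation}
for every locally Lipschitz $\Psi$ such that $\nabla_Z\Psi$ is bounded and $\partial_t\Psi$ grows at most linearly in $Z$.

\subsection{Solutions of the Vlasov equation}\label{secVlasov}
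We assume that $f$ is a solution of \eqref{PDE} made of probability densities, that $f\in L^\infty(0,T;W^{1,1}\cap W^{1,\infty}(D))$, and that for some $\lambda>0$
\begin{equation}\label{theta}
\theta_f=\sup_{t\in[0,T]}\int_De^{\lambda|\nabla_v\log f|}f\ud z<\infty .
\end{equation}
These are the assumptions of \cite{JW16}, where such solutions are constructed for short times. We always use the versions of $f$ and $f_N$ which are weakly continuous in time. In particular $f^0=f(0)$ belongs to $W^{1,1}\cap W^{1,\infty}$.

\subsection{Main result}
Set $\bar f_N=f^{\otimes N}$, denote by $f_{N,k}$ the marginal of $f_N$ in $z_1,\dots,z_k$, and let
\[
H_N(t)=\frac1N\int_{D^N}f_N\log\frac{f_N}{\bar f_N}\ud Z .
\]
Discarding finitely many $N$, we suppose throughout that $\eps_N\ge\eps/2$.

\begin{theorem}[Propagation of chaos, Jabin--Wang]\label{chaos}
Let $K\in L^\infty$, let $f$ be as in subsection \ref{secVlasov}, and let $f_N$ be any entropy solutions of \eqref{Liouville} with $H_N(0)\to0$. In the case of vanishing noise, assume also that for some $\ell>0$
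\begin{equation}\label{extra}
|\nabla_v\log f|\le C(1+|z|^\ell),\qquad
\sup_N\frac1N\int\sum_{i=1}^N|z_i|^{2\ell}f_N^0\ud Z<\infty .
\end{equation}
Then there are $\alpha_N\to0$, with $\alpha_N=0$ whenever $\eps_N=\eps$, such that on $[0,T]$
\begin{equation}\label{rate}
H_N(t)\le e^{At}\Big(H_N(0)+\alpha_N+\frac3N\Big),\qquad A=\frac{11\,\kappa\sqrt{\theta_f}}{\lambda}.
\end{equation}
In particular $H_N\to0$ and, for each fixed $k$, $\|f_{N,k}-f^{\otimes k}\|_{L^1}\to0$, both uniformly on $[0,T]$.
\end{theorem}

Let us indicate what is borrowed and what is new.
\begin{itemize}
\item The theorem is due to \cite{JW16}. So are its reduction to an exponential moment (subsection \ref{secReduction}) and the two cancellations behind that estimate (subsection \ref{secScaling}). The relative entropy method itself goes back to Yau \cite{Yau}.
\item Our contribution is the proof of the exponential estimate in Section \ref{secMain}, which replaces all the combinatorics of \cite{JW16}.
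\item The reduction is written out in full, so that no estimate of \cite{JW16} is used. We include the regularization which is needed because $f$ is only Lipschitz and may vanish.
\end{itemize}

\bigskip

For Lipschitz forces the mean field limit is classical \cite{BH,Dob}. To reach bounded forces, Jabin and Wang expand every even power of a double sum over the particles and count the multi-indices whose contribution is not zero. They extended this count to general two-body functions with two cancellations in \cite{JW18}. According to \cite[Section 4.1]{Cheng}, Guo, Liang and Wang have shortened the latter proof by means of generating functions. We have not been able to consult their work.

The closest earlier simplification is that of Lim, Lu and Nolen \cite{LLN}, who replace the count by a martingale decomposition and a sharp Marcinkiewicz--Zygmund inequality. They assume that the two-body function is bounded. Here this would require $\nabla_v\log f\in L^\infty$, which excludes Maxwellians. Unbounded functions can be reached through the theory of degenerate $U$-statistics, that is decoupling \cite{dlPM} and the inequalities of Gin\'e, Lata{\l}a and Zinn \cite{GLZ}, as is done for Riesz gases in \cite{DGR}. They can also be reached through an expansion over graphs \cite{WZ}.

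When the noise is fixed and positive, Girsanov's theorem offers another route \cite{Lacker,HZZ}, which is not available for $\eps=0$. The duality method of \cite{BDJ} allows $\eps=0$ and square integrable forces. It gives weak convergence of the marginals under a stronger assumption on $f_N^0$, rather than convergence of the entropy.

The proof below needs no martingale inequality, decoupling, truncation or enumeration. It uses instead a feature of second order systems: one cancellation takes place in the velocities, and the force does not depend on them. For this reason it does not claim the general estimate of \cite{JW18}. Its two elementary ingredients are those behind the inequalities of Bennett \cite{Bennett} and Hoeffding \cite{Hoeffding}. Integrating one family of variables while another is frozen is also familiar from the Hanson--Wright inequality \cite{RV}, where the two families must first be created by decoupling.

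\subsection{From the exponential estimate to Theorem \ref{chaos}}\label{secReduction}
The error made by replacing $B$ with $\bar B$ is measured by
\begin{equation}\label{RN}
R_N=\sum_{i=1}^N\nabla_v\log f(z_i)\cdot(B_i-\bar B_i).
\end{equation}
Let $r(y)=e^y-1-y\ge0$. Its power series shows that
\begin{equation}\label{r}
r(sy)\le s^2\,r(y)\qquad\text{for } |s|\le1,\ y\ge0 .
\end{equation}

\begin{theorem}\label{expo}
Let $f$ be a probability density on $D$ with $\nabla_vf\in L^1$, and let $|K|\le\kappa$. If
\[
\gamma:=\int_Dr\big(2\kappa|\nabla_v\log f|\big)f\ud z<\frac19,
\]
then for every $N\ge1$
\[
\int_{D^N}\bar f_N\,e^{|R_N|}\ud Z\le\frac{2}{1-9\gamma}.
\]
\end{theorem}

This contains the main estimate of \cite{JW16}. There one assumes $\|K\|_{L^\infty}\Lambda<1/(8e^2)$, with $\Lambda=\sup_{p\ge1}\|\nabla_v\log f\|_{L^p(f)}/p$, and obtains a bound which is at least $5$. Under that assumption $\|\nabla_vf\|_{L^1}\le\Lambda$. Taking $\kappa=\|K\|_{L^\infty}$ and using $p^p\le e^pp!$, we find
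\[
\gamma\le\sum_{p\ge2}(2e\kappa\Lambda)^p\le\sum_{p\ge2}10^{-p}=\frac1{90},
\]
so that Theorem \ref{expo} gives the bound $20/9$.

When $\eps_N\ne\eps$ we also need two a priori bounds. They use nothing about the interaction except $|B_i|\le\kappa$, and are proved in the appendix.

\begin{lemma}\label{apriori}
Under the assumptions of Theorem \ref{chaos}:
\begin{itemize}
\item[i)] if $\eps>0$, then $\int_0^T\!\int|\nabla_Vf_N|^2/f_N\le CN(1+H_N(0))$;
\item[ii)] if \eqref{extra} holds, then $\int_0^T\!\int f_N|\nabla_V\log\bar f_N|^2\le CN$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{chaos}]
Apply Theorem \ref{expo} to the kernel $K/A$. By \eqref{r} and \eqref{theta}, the corresponding $\gamma$ is at most $(2\kappa/(A\lambda))^2\theta_f=4/121<1/27$. Hence
\begin{equation}\label{three}
\int\bar f_N\,e^{|R_N|/A}\ud Z\le3\qquad\text{on }[0,T].
\end{equation}
Fix $N$ and $0<\delta\le1$, and put
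\[
\psi=\log(\bar f_N+\delta),\qquad \sigma=\frac{\bar f_N}{\bar f_N+\delta},\qquad
h_\delta(t)=\int f_N\log\frac{f_N}{\bar f_N+\delta}\ud Z .
\]
The function $h_\delta$ is bounded, and it increases to $NH_N$ as $\delta\downarrow0$. We have $\nabla_V\psi=\sigma\nabla_V\log\bar f_N$ and, by \eqref{PDE},
\begin{equation}\label{psi}
(\partial_t+V\cdot\nabla_X+B\cdot\nabla_V)\psi=\sigma R_N+\eps\Delta_V\psi+\eps|\nabla_V\psi|^2 .
\end{equation}
Use $\psi$ in \eqref{weak}, as justified in the appendix, and subtract the result from \eqref{dissipation}. For a.e.\ $t$ this gives
\begin{equation}\label{evolution}
h_\delta(t)\le NH_N(0)+\int_0^t\!\!\int f_N\,\sigma|R_N|+\int_0^t\!\!\int f_N\,S,
\end{equation}
where, with $a=\nabla_V\log f_N$,
\[
S=-\eps_N|a|^2+(\eps+\eps_N)\,a\cdot\nabla_V\psi-\eps|\nabla_V\psi|^2 ,
\]
and $S=0$ if there is no noise. Completing a square shows that the last term of \eqref{evolution} is at most $N\alpha_N$, as follows.

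\smallskip
\noindent{\bf Case I}: $\eps_N=\eps$. Then $S\le0$ and $\alpha_N=0$.

\smallskip
\noindent{\bf Case II}: $\eps>0$. Then $S\le(\eps-\eps_N)^2|a|^2/(4\eps)$. By Lemma \ref{apriori} i) we may take $\alpha_N=C(\eps-\eps_N)^2(1+H_N(0))$.

\smallskip
\noindent{\bf Case III}: $\eps_N>0=\eps$. Then $S\le\eps_N|\nabla_V\psi|^2/4$. By Lemma \ref{apriori} ii) we may take $\alpha_N=C\eps_N$.

\smallskip
We turn to the term containing $R_N$. With $y=|R_N|/A$, convexity gives
\[
e^{\sigma y}\le\sigma e^y+1-\sigma=\frac{\bar f_Ne^y+\delta}{\bar f_N+\delta}.
\]
Take logarithms and use $\log(b+c)\le b+\log(1+c)$ for $b,c\ge0$. Where $f_N>0$, we get
\[
\sigma y\le\log\frac{f_N}{\bar f_N+\delta}+\frac{\bar f_Ne^y}{f_N}+\log\Big(1+\frac\delta{f_N}\Big).
\]
Integrating against $f_N$ and using \eqref{three}, we deduce from \eqref{evolution} that
\[
h_\delta(t)\le NH_N(0)+N\alpha_N+\omega_\delta+A\int_0^t\big(h_\delta(s)+3\big)\ud s,
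\]
where $\omega_\delta=A\int_0^T\!\int f_N\log(1+\delta/f_N)$. Since $f_N\log f_N\in L^1$, dominated convergence shows that $\omega_\delta\to0$ as $\delta\to0$. Apply Gronwall's lemma to $h_\delta+3$ and let $\delta\to0$. This proves \eqref{rate} for a.e.\ $t$, and then for every $t$ by weak lower semicontinuity of the relative entropy.

Finally,
\[
\frac12\|f_{N,k}-f^{\otimes k}\|_{L^1}^2\le\int f_{N,k}\log\frac{f_{N,k}}{f^{\otimes k}}\le kH_N .
\]
The first inequality is that of Csisz\'ar, Kullback and Pinsker \cite[Chapter 22]{Villani}. The second is the classical superadditivity of the entropy of a symmetric law relative to a product law, see \cite{HM}.
\end{proof}

\subsection{Why $R_N$ is of order one}\label{secScaling}
For a.e.\ $x$ the function $f(x,\cdot)$ belongs to $W^{1,1}(\R^d)$, so that
\begin{equation}\label{cancelv}
\int_{\R^d}\nabla_v\log f(x,v)\,f(x,v)\ud v=\int_{\R^d}\nabla_vf(x,v)\ud v=0 .
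\end{equation}
Moreover, since $\rho$ has mass one,
\begin{equation}\label{cancelx}
\int_\Omega\big(K(x-x')-K\star\rho(x)\big)\rho(x')\ud x'=0 .
\end{equation}
Under $\bar f_N$, the identity \eqref{cancelx} makes each of the $N$ terms of \eqref{RN} of size $N^{-1/2}$. Given the positions, these terms are independent, and by \eqref{cancelv} they are centered. Their sum should thus be of size one. The next section carries out this reasoning for the exponential moment.

\section{Main estimate: Proof of Theorem \ref{expo}}\label{secMain}
Let $\E$ denote the integral against $\bar f_N$, so that the $z_i$ are independent with law $f$. Changing $K$ into $-K$ changes the sign of $R_N$. It is therefore enough to prove $\E\,e^{R_N}\le1/(1-9\gamma)$.

Put $G_i=2\kappa|\nabla_v\log f(z_i)|$ and write $R_N=\sum_iG_is_i$, with
\[
s_i=\frac1N\sum_{j=1}^N\xi_{ij},\qquad
\xi_{ij}=\frac{\nabla_v\log f(z_i)}{G_i}\cdot\big(K(x_i-x_j)-K\star\rho(x_i)\big)\in[-1,1],
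\]
and $\xi_{ij}=0$ if $G_i=0$. The variables $g_i=r(G_i)\ge0$ are independent with mean $\gamma$.

\medskip
\noindent{\em Step I: Integrate the velocities.} The variable $G_is_i$ is a function of $X$ and $v_i$ only. Given $X$, these $N$ variables are therefore independent, and they are centered by \eqref{cancelv}. The linear term of each exponential drops out:
\[
\E\big[e^{R_N}\,\big|\,X\big]=\prod_{i=1}^N\E\big[1+r(G_is_i)\,\big|\,X\big]
=\E\Big[\prod_{i=1}^N\big(1+r(G_is_i)\big)\,\Big|\,X\Big].
\]
By \eqref{r}, it follows that $\E\,e^{R_N}\le\E\prod_i(1+g_is_i^2)$.

\medskip
\noindent{\em Step II: Expand the product.} By symmetry and the inequality of means $s_1^2\cdots s_m^2\le\frac1m\sum_{i\le m}s_i^{2m}$,
\begin{equation}\label{expand}
\E\,e^{R_N}\le1+\sum_{m=1}^N\binom Nm\E\prod_{i=1}^mg_is_i^2
\le1+\sum_{m=1}^N\frac{N^m}{m!}\,\E\big[g_1\cdots g_m\,s_1^{2m}\big].
\end{equation}

\medskip
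\noindent{\em Step III: Bound the single average $s_1$.} Let $\E_m$ be the expectation given $z_1,\dots,z_m$, under which $g_1\cdots g_m$ is a constant. In $Ns_1=\sum_j\xi_{1j}$, the first $m$ terms contribute at most $m$ in absolute value. The others are independent under $\E_m$, and centered by \eqref{cancelx}. By convexity, $e^{\pm\tau\xi}\le\cosh\tau\pm\xi\sinh\tau$ for $|\xi|\le1$. With $\tau=\sqrt{m/N}\le1$, this gives
\[
\frac{(mN)^m}{(2m)!}\,\E_m\,s_1^{2m}\le\E_m\cosh(\tau Ns_1)\le e^{\tau m}(\cosh\tau)^{N}\le e^{\tau m+N\tau^2/2}\le e^{3m/2}.
\]
Since $(2m)!/m!\le(2m)^m$, the $m$-th term on the right of \eqref{expand} is at most
\[
\frac{(2m)!}{m!\,m^m}\,e^{3m/2}\,\gamma^m\le(2e^{3/2}\gamma)^m\le(9\gamma)^m .
\]
Summing the geometric series ends the proof.\qed

\section{Appendix: Proofs of \eqref{evolution} and Lemma \ref{apriori}}

\noindent{\bf Proof of \eqref{evolution}.} Let $f^\eta$ be the mollification of $f$ in $z$ at scale $\eta\le1$. Recall that $\nabla f$ is bounded, and note that the field $(v,K\star\rho)$ has bounded oscillation on unit balls. Hence $f^\eta$ solves \eqref{PDE}, with the same field $K\star\rho$, up to an error which is bounded uniformly in $\eta$ and tends to $0$ a.e. For fixed $N$ and $\delta$, the function $\psi^\eta=\log((f^\eta)^{\otimes N}+\delta)$ then satisfies \eqref{psi}, with $(B-\bar B)\cdot\nabla_V\psi^\eta$ in place of $\sigma R_N$, up to an error of the same kind.

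The function $\psi^\eta$ is admissible in \eqref{weak}. If $\eps>0$, then $\eps_N>0$ and $\nabla_Vf_N\in L^1$, so we may write $\int f_N\Delta_V\psi^\eta=-\int\nabla_Vf_N\cdot\nabla_V\psi^\eta$. Apart from the error, only $\psi^\eta$ and $\nabla_V\psi^\eta$ remain. They are bounded uniformly in $\eta$ and converge a.e. By dominated convergence,
\[
\Big[\int f_N\psi\Big]_0^t=\int_0^t\!\!\int \Big(f_N\,\sigma R_N+\eps f_N|\nabla_V\psi|^2-(\eps+\eps_N)\nabla_Vf_N\cdot\nabla_V\psi\Big).
\]
Subtracting this from \eqref{dissipation} and using $h_\delta(0)\le NH_N(0)$ gives \eqref{evolution}.\qed

\bigskip
\noindent{\bf Proof of Lemma \ref{apriori} i).} To use \eqref{dissipation} we need a lower bound on the entropy at time $t$. No moment bound uniform in $N$ is assumed in this case, so we compare $f_N$ with a weight adapted to $f^0$.

Cut $D$ into unit cubes $Q$, and let $q=2d/(2d-1)$ and $c_Q=\|f^0\|_{L^q(Q)}$. By the Sobolev inequality, $\sum_Qc_Q\le C\|f^0\|_{W^{1,1}}$. For a suitable $c>0$,
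\[
w(z)=c\sum_Qc_Q\,e^{-\operatorname{dist}(z,Q)}
\]
is thus a probability density, and $\log w$ is $1$-Lipschitz. As $w\ge c\,c_Q$ on $Q$, we have $J:=\int(f^0)^qw^{1-q}\le c^{1-q}\sum_Qc_Q<\infty$. Jensen's inequality gives
\[
(q-1)\int f_N^0\log\frac{\bar f_N^0}{w^{\otimes N}}\le NH_N(0)+N\log J,
\]
and therefore
\begin{equation}\label{initial}
\int f_N^0\log\frac{f_N^0}{w^{\otimes N}}\le CN(1+H_N(0)).
\end{equation}
Now take $\Psi=\sum_i\log w(x_i-tv_i,v_i)$ in \eqref{weak}. It satisfies $(\partial_t+V\cdot\nabla_X)\Psi=0$ and $|\nabla_{v_i}\Psi|\le1+T$. Since $e^{\Psi(t)}$ is a probability density, $\int f_N\log f_N\ge\int f_N\Psi$. Writing $I(t)=\int_0^t\!\int|\nabla_Vf_N|^2/f_N$, we obtain from \eqref{dissipation} and \eqref{initial}, for a.e.\ $t$,
\[
\begin{split}
\eps_NI(t)&\le\int f_N^0\log\frac{f_N^0}{w^{\otimes N}}+\int_0^t\!\!\int(\eps_N\nabla_Vf_N-f_NB)\cdot\nabla_V\Psi\\
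&\le CN(1+H_N(0))+\frac{\eps_N}2I(t).
\end{split}
\]
The claim follows because $I(t)$ is finite and $\eps_N\ge\eps/2$.\qed

\bigskip
\noindent{\bf Proof of Lemma \ref{apriori} ii).} Let $p=(1+|z|^2)^\ell$ and $p_M=p/(1+p/M)$. The bounded functions $p_M$ satisfy $(1+|z|)|\nabla p_M|+|\Delta_vp_M|\le Cp_M$ uniformly in $M$. Taking $\Psi=\sum_ip_M(z_i)$ in \eqref{weak} gives $[\int f_N\Psi]_0^t\le C\int_0^t\!\int f_N\Psi$. Apply Gronwall's lemma and let $M\to\infty$. By \eqref{extra},
\[
\int f_N|\nabla_V\log\bar f_N|^2\le C\int f_N\sum_ip(z_i)\le Ce^{CT}\int f_N^0\sum_ip(z_i)\le CN ,
\]
and it remains to integrate in time.\qed

\end{document}
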